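# Exact stability threshold of matter-wave vortex labyrinths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive Bose–Einstein condensate trapped by a red-detuned array of optical vortices has an exact state whose wavefunction copies the trapping field. We determine the stability of this state for the square array at every trap depth. There is one threshold $G_c$, given by an explicit resistor network, with $3.44<G_c<3.45$ in recoil units. Below it the infinite array always has an exponentially growing mode. Above it the array is nonlinearly stable in two and three dimensions, with constants independent of the number of vortices. The published numerical threshold, $3.1$, lies in the unstable range. We also prove stability in sufficiently deep matched traps for finite arrays, vortices of any charge, and vortex configurations containing any prescribed knot or link.

## I. Introduction

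Wide-aperture microchip lasers emit square arrays of optical vortices with alternating charges [1]. Okulov proposed to use such an array as a dipole trap in which atomic repulsion cancels the light shift, so that the condensate reproduces the optical field [2]. He obtained an exact solution of the transverse Gross–Pitaevskii equation (GPE) for one vortex and deferred its stability analysis. For the array he gave an approximate wavefunction and a numerical solution with correlation about $0.7$ with the field.

The cancellation method is due to Bronski, Carr, Deconinck and Kutz [3]. It was extended to higher dimensions in [4], where solutions with nontrivial phase were tested numerically. The exact square vortex–antivortex lattice is also known [5–7].

The stability results we know for this lattice are numerical. Bradley, Bernard and Carr found in simulations that two-dimensional solutions of this class are stable in deep potentials and tend to become stable in shallow ones [6]. The closest work is by Ölschläger, Wirth, Morais Smith and Hemmerich [7]. They truncated the second variation of the energy to a $26\times26$ matrix of lattice-periodic perturbations and reported stability for depths $G\gtrsim3.1$. Related $p$-band states were studied numerically in [8].

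In Ginzburg–Landau theory, André, Bauman and Phillips constructed planar local minimizers with arbitrary vortex patterns pinned near zeros of the equilibrium density [9]. Their result is asymptotic in the coupling. For knotted vortices in trapped scalar condensates, long lifetimes have been found numerically [10].

Here we solve the stability problem of the square array analytically, for perturbations of all wavelengths. Section II introduces the trap. In Section III the second variation is mapped onto a resistor network, which defines $G_c$. Section IV proves stability above $G_c$ by reduction to one vortex cell, and Section V proves dynamical instability for every $0<G<G_c$. Section VI treats other vortex patterns. All constants can be checked by hand.

## II. Matched vortex array potential

Consider the array of [2] without its envelope. It consists of Laguerre–Gaussian beams $(X+iY)e^{-(X^2+Y^2)/w_0^2}$, placed with alternating signs on a square grid of period $P$. Its harmonics lie at $\mathbf k=(\pi/P)(m,n)$ with $m,n$ odd, and have amplitudes proportional to $(k_X+ik_Y)e^{-k^2w_0^2/4}$. Up to a constant factor, the four lowest sum to

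$$f=\sin x+i\sin y,\qquad x=\pi(X+Y)/P,\quad y=\pi(Y-X)/P. \tag{1}$$

The next harmonics are smaller by $\sqrt5\,e^{-2\pi^2w_0^2/P^2}$, which is below $10^{-4}$ for $P=30\,\mu$m and $w_0=22\,\mu$m. We take (1) as the trapping field. Two crossed standing waves produce it exactly [7].

Measure length in units of $1/\kappa=P/(\sqrt2\pi)$ and energy in units of $E_R=\hbar^2\kappa^2/2m_a$, where $m_a$ is the atomic mass. Let the light shift be $-V_0|f|^2$, put $G=V_0/E_R>0$, and measure density in units of $V_0/g$, where $g>0$ is the interaction constant. With an additional potential $U$, the GPE is

$$i\Psi_t=-\Delta\Psi+U\Psi+G(|\Psi|^2-|f|^2)\Psi. \tag{2}$$

Whenever $(-\Delta+U)f=\mu f$, it has the exact solution $\Psi=fe^{-i\mu t}$.

Throughout, solutions are understood to be continuous in the energy space and to conserve energy and particle number. They therefore conserve

$$F[\Psi]=q(\Psi)+\frac G2\int(|\Psi|^2-|f|^2)^2,\qquad q(\Psi)=\int|\nabla\Psi|^2+(U-\mu)|\Psi|^2 .$$

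Since $q(f+w)=q(w)$, we have

$$F[f+w]=Q(w)+2G\int \mathrm{Re}(\bar fw)|w|^2+\frac G2\int|w|^4,\qquad Q(w)=q(w)+2G\int(\mathrm{Re}\,\bar fw)^2. \tag{3}$$

Until Section VI, $f$ is given by (1), with $U=0$ and $\mu=1$. For $w=u+iv$,

$$Q=\int|\nabla u|^2+|\nabla v|^2-|u|^2-|v|^2+2G\,|u\sin x+v\sin y|^2. \tag{4}$$

Let $L$ be the self-adjoint operator of this form, with $u,v$ now allowed to be complex. The linearized GPE for $W=(u,v)$ is

$$W_t=SLW,\qquad S(u,v)=(v,-u).$$

A *growing mode* is a nonzero Bloch wave satisfying $SLW=\sigma W$ with $\mathrm{Re}\,\sigma>0$.

## III. Equivalent resistor network

For $\delta\in\mathbb R^2$, let $\mathcal H_\delta$ be the space of Bloch waves

$$u=\sum_{m,n\ \rm even}I_p\,e^{i(p+\delta)\cdot\mathbf r},\qquad v=\sum_{m,n\ \rm odd}I_p\,e^{i(p+\delta)\cdot\mathbf r},\qquad p=(m,n).$$

It is invariant under $L$. The restriction $L_\delta$ has compact resolvent, and its lowest eigenvalue $\lambda(\delta)$ is continuous in $\delta$.

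Consider the square grid with nodes at the points (odd, even). Each $p$ is the midpoint of an edge, horizontal if $m,n$ are even and vertical if they are odd. Regard $I_p$ as a rightward or upward current on that edge. The Fourier coefficient of $u\sin x+v\sin y$ at a node is then $i/2$ times the net outflow $\operatorname{div}I$. Per unit area, (4) becomes

$$Q_\delta(I)=\sum_p r_p|I_p|^2+\frac1h\sum_{\rm nodes}|\operatorname{div}I|^2,\qquad r_p=|p+\delta|^2-1,\quad h=\frac2G. \tag{5}$$

Suppose that $\delta$ lies on a coordinate axis and $|\delta|<1$. Then $r_0<0$ and all other resistances are positive. Write $Q_\delta=r_0|I_0|^2+R_\delta(I)$. Define

$$C(\delta)=\min_{\phi(1,0)-\phi(-1,0)=2}\Big[\sum_{p\ne0}\frac{(\nabla\phi)_p^2}{r_p}+h\sum_{\rm nodes}\phi^2\Big], \tag{6}$$

where $\phi$ is a real square-summable node potential and $(\nabla\phi)_p$ is its increment along edge $p$.

We use the classical duality of currents and potentials [11]. The identity $\sum\phi\operatorname{div}I=-\sum I_p(\nabla\phi)_p$ and the Cauchy–Schwarz inequality give

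$$4|I_0|^2\le C(\delta)R_\delta(I). \tag{7}$$

For the minimizer of (6), set $I_p=-(\nabla\phi)_p/r_p$ for $p\neq0$ and $I_0=C(\delta)/2$. The Euler–Lagrange equation says that $\operatorname{div}I=-h\phi$. Hence $R_\delta(I)=C(\delta)$, and (7) is an equality for this current. It follows that

$$\operatorname{sign}\lambda(\delta)=\operatorname{sign}\big[4-(1-|\delta|^2)C(\delta)\big]. \tag{8}$$

Write $C_0(h)$ for $C(0)$. It is an infimum of affine functions of $h$ with slopes at least $2$. It is therefore continuous, strictly increasing and unbounded. We define the threshold by

$$\boxed{C_0(2/G_c)=4.} \tag{9}$$

Thus $\lambda(0)$ has the sign of $G-G_c$.

Two trial configurations locate this root. The first is a potential, odd in $m$ and even in $n$. It has the values $1,\ 0.41,\ 0.30,\ 0.10,\ 0.05,\ 0.03$ at $(1,0),(1,2),(3,0),(3,2),(1,4),(5,0)$, and vanishes elsewhere in the first quadrant.

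The second is a current whose divergence has the same symmetry. In the first quadrant it flows rightward or upward, except on $(0,2)$ and $(0,4)$, where it flows leftward. Both are listed below.

| Edge | Mirror copies | $r_p$ | Potential drop | Current |
|---|---|---|---|---|
| (0,0) | 1 | −1 | omitted | 1000 |
| (1,1) | 4 | 1 | 0.59 | 296 |
| (0,2) | 2 | 3 | 0.82 | 136 |
| (2,0) | 2 | 3 | 0.70 | 117 |
| (2,2) | 4 | 7 | 0.31 | 22 |
| (1,3) | 4 | 9 | 0.36 | 20 |
| (3,1) | 4 | 9 | 0.20 | 11 |
| (4,0) | 2 | 15 | 0.27 | 9 |
| (0,4) | 2 | 15 | 0.10 | 3 |
| (3,3) | 4 | 17 | 0.10 | 3 |
| (4,2) | 4 | 19 | 0.10 | 2 |
| (2,4) | 4 | 19 | 0.05 | 0 |
| (1,5) | 4 | 25 | 0.05 | 0 |
| (5,1) | 4 | 25 | 0.03 | 0 |
| (6,0) | 2 | 35 | 0.03 | 0 |

The potential gives

$$C_0(h)\le2.3143+2.9042\,h. \tag{10}$$

So $C_0(0.58)<4$, and the root (9) exists with $G_c<2/0.58$.

The current has net inflows $291,118,86,28,17,9,3,2$ at $(1,0),(1,2),(3,0),(3,2),(1,4),(5,0),(3,4),(5,2)$. It gives $Q_0=-420502+122178\,G$, which is negative at $G=3.44$. Consequently

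$$3.44<G_c<3.45. \tag{11}$$

For comparison, keep only the harmonics with $|m|+|n|\le2$. Then (9) becomes

$$h+\frac{2}{1+(h+2/3)^{-1}}+\frac1{3+h^{-1}}=2 .$$

Its root $h\approx0.645$ gives $G\approx3.10$, the value reported in [7]. The difference from (11) is thus accounted for by truncation.

## IV. Single vortex cell

So far $G_c$ concerns one Bloch vector. Mirror symmetry shows that it controls all of them.

The field $f$ is even about the lines $x,y\in\frac\pi2+\pi\mathbb Z$. These lines cut the plane into mirror copies of $K=(-\pi/2,\pi/2)^2$, each containing one vortex. Following the idea of Neumann bracketing [12], consider the form $Q_K$, given by (4) on $K$ with no boundary condition imposed.

This form is invariant under $(u,v)\mapsto(u,-v)(-x,y)$ and under $(u,v)\mapsto(u,-v)(x,-y)$. It therefore splits into four sectors. In each, $u$ has a definite parity in each variable and $v$ has the opposite parities.

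1. *$u$ is even in both variables.* Even reflection across the walls extends $u$ to a cosine series with even indices, and $v$ to a sine series with odd indices. The extension lies in $\mathcal H_0$. Hence $Q_K\ge0$ for $G\ge G_c$, and $Q_K$ is positive definite for $G>G_c$.

2. *$u$ is odd in both variables.* The symmetry $T(u,v)(x,y)=(v,u)(y,x)$ maps this sector onto the first.

3. *$u$ is odd in $x$ and even in $y$.* An odd function on $(-\pi/2,\pi/2)$ satisfies $\int|\chi'|^2\ge\int|\chi|^2$, with equality only for multiples of the sine. Hence $Q_K\ge0$. Equality requires $u=a\sin x$, $v=b\sin y$ and $a\sin^2x+b\sin^2y=0$, so $a=b=0$.

4. *$u$ is even in $x$ and odd in $y$.* The same inequality gives $Q_K\ge0$. Equality requires $u=a\sin y$, $v=b\sin x$ and $a+b=0$. This is the phase rotation $w\propto if$.

Summing over cells, $L\ge0$ on all Bloch waves when $G\ge G_c$. A growing mode would satisfy
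$$\mathrm{Re}\,\sigma\,\langle W,LW\rangle=\mathrm{Re}\langle SLW,LW\rangle=0 .$$
Then $LW=0$ and $\sigma=0$, a contradiction.

In three dimensions the vortices are straight lines, and a longitudinal wavenumber $k_z$ only adds $k_z^2$ to $L$. We then take $K=(-\pi/2,\pi/2)^3$. Expansion in Neumann modes in $z$ shows that the conclusions about $Q_K$ are unchanged.

Now let $G>G_c$. The form $Q_K$ is nonnegative, has kernel $\mathbb R\,if$, and differs from the squared $H^1(K)$ norm by a compact form. So $Q_K(w)\ge c\|w\|_{H^1(K)}^2$, with $c>0$, for $w$ orthogonal to $if$ in the real $H^1(K)$ product. Put

$$\rho_K=\min_\theta\|\Psi-e^{i\theta}f\|_{H^1(K)},\qquad D^2=\sum_{\rm cells}\rho_K^2 .$$

At the minimizing $\theta$, the function $w=e^{-i\theta}\Psi-f$ has this orthogonality. Identity (3) holds on each cell separately, because the normal derivative of $f$ vanishes on the walls. By the Sobolev inequality its last two terms are $O(\rho_K^3)$. Hence there are positive $c_1,c_2,\rho_*$, the same for all cells, such that the contribution $F_K$ of a cell obeys

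$$c_1\rho_K^2\le F_K\le c_2\rho_K^2\qquad\text{if }\rho_K\le\rho_*. \tag{12}$$

While $D\le\rho_*$, conservation of $F=\sum F_K$ gives $c_1D(t)^2\le c_2D(0)^2$. If $D(0)<\rho_*\sqrt{c_1/c_2}$, continuity prevents $D$ from ever reaching $\rho_*$. We have proved the following.

**Theorem 1.** *In dimension $d=2$ or $3$, the array (1) has no growing mode for $G\ge G_c$. For $G>G_c$ there are $\varepsilon,M>0$, independent of $N$, such that every solution of (2) on $(\mathbb R/2\pi N\mathbb Z)^d$ with $D(0)<\varepsilon$ satisfies $D(t)\le MD(0)$ at all times.*

Each cell has its own phase in $D$, which allows for long sound waves. By the trace inequality on a common wall, neighbouring phases differ by $O(\rho_K+\rho_{K'})$. For fixed $N$, Theorem 1 therefore includes ordinary orbital stability in $H^1$.

## V. Unstable vortex labyrinth

Below $G_c$ the energy has a negative direction. In a Hamiltonian system this alone does not imply a growing mode. We obtain one by finding $s$ with

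$$\lambda(s,0)>0>\lambda(0,s). \tag{13}$$

That this suffices is a criterion of Jones–Grillakis type [13], which we verify directly.

On $\mathcal H_{(s,0)}$ put $A=L$ and $B=S^{-1}LS$. The map $TS$ takes $\mathcal H_{(s,0)}$ onto $\mathcal H_{(0,s)}$, so $B$ is unitarily equivalent to $L_{(0,s)}$. Under (13), $A>0$ and $B$ has a negative eigenvalue. Also $B-A$ is bounded, and
$$B+\sigma^2A^{-1}\ge2\sigma-\|B-A\| .$$
The lowest eigenvalue of $B+\sigma^2A^{-1}$ therefore vanishes at some $\sigma>0$. Let $\eta$ be its eigenvector and put $W=\sigma A^{-1}\eta+S\eta$. The two terms are orthogonal, so $W\ne0$, and
$$SLW=\sigma S\eta-B\eta=\sigma W .$$

### Long waves: $0<G\le3$

At $\delta=(1,0)$ all resistances are nonnegative. They vanish only on the four edges meeting at the node $(-1,0)$. These edges support no nonzero divergence-free current, so $\lambda(1,0)>0$. Hence $\lambda(s,0)>0$ for $s$ near $1$.

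For $\delta=(0,1-\epsilon)$, relabel the edges by $k=p+(0,1)$. Then
$$r=|k|^2-1-2\epsilon k_y+\epsilon^2 .$$
Let $\Lambda$ be the unit clockwise current around the square with corners $(\pm1,\pm1)$. Let $\xi$ carry unit rightward current on the top and bottom sides. On each of the eight outer edges attached to the corners, let $\xi$ carry $1/5$, directed away from the right corners and toward the left ones.

The outer edges have $|k|^2-1=4$. The divergence of $\xi$ is $\pm3/5$ at four nodes and $\pm1/5$ at eight. Finally, $\sum k_y\Lambda\xi=2$ and $\sum\Lambda^2=4$. Thus

$$Q_\delta(\Lambda+\epsilon\xi)=\epsilon^2\Big[\frac{32+22G}{25}-8+4\Big]+O(\epsilon^3).$$

The bracket is negative for $G\le3$. This proves (13) with $s=1-\epsilon$ and $\epsilon>0$ small.

### Short waves: $3<G<G_c$

Now $0.58<h<2/3$, and (9) and (10) give

$$4<C_0<4.26,\qquad C_0-2h<2.92 .$$

Let $\phi$ minimize (6) at $\delta=0$. By uniqueness it is odd in $m$ and even in $n$, so $\phi(\pm1,0)=\pm1$. Clipping its values to $[0,1]$ on the right half, and extending oddly, increases no term of (6). Hence $0\le\phi\le1$ on the right half.

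Put $a=\phi(1,2)$, $\alpha=1-a$ and $j=[1-\phi(3,0)]/3$. The node equations at $(1,2)$ and $(3,0)$ imply

$$1\le\Big(h+\frac53+\frac{16}{63}\Big)a\le1+\frac{16}{63},\qquad \Big(h+\frac13+\frac29+\frac1{15}\Big)\phi(3,0)\ge\frac13 .$$

Therefore $0.38\le a\le0.51$, $0.49\le\alpha\le0.62$ and $0\le j\le1/4$. In what follows $0<s\le1/3$.

*Upper bound for $C(s,0)$.* Use $\phi$ as a trial potential, after adding $\alpha s$ at both nodes $(\pm1,0)$. The terms of (6) change as follows.

- The node term increases by $2h\alpha^2s^2\le0.52s^2$.
- On the edges $(\pm1,\pm1)$ the drops become $\alpha(1\pm s)$ and the resistances $(1\pm s)^2$. Their contribution is unchanged.
- The edges $(\pm2,0)$ originally contribute $6j^2$. With $r_\pm=3\pm4s+s^2$, they now contribute
$$\sum_\pm\frac{(3j\pm\alpha s)^2}{r_\pm}=6j^2-2j^2s^2+s^2\sum_\pm\frac{[\alpha-j(4\pm s)]^2}{r_\pm}.$$
Since $|\alpha-j(4\pm s)|\le0.62$ and $1/r_++1/r_-\le63/80$, the increase is at most $0.31s^2$.
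- The contribution of edges with $m=0$ does not increase.
- Every remaining edge has original resistance $r\ge7$, with $m^2\le r+1$. The mean conductance of the pair $(\pm m,n)$ is
$$\Big[r+s^2-\frac{4m^2s^2}{r+s^2}\Big]^{-1}\le\frac1{r-4s^2}\le\frac{1+0.62s^2}{r}.$$
These edges originally contribute at most $C_0-2h-4\alpha^2<1.96$. Their increase is at most $1.22s^2$.

Adding these estimates gives

$$C(s,0)\le C_0+2.1s^2. \tag{14}$$

*Lower bound for $C(0,s)$.* By (7), $C(\delta)\ge4I_0-R_\delta(I)$ for every real current.

Let $I^*$ be the optimal current at $\delta=0$, so that $I^*_0=C_0/2$ and $R_0(I^*)=C_0$. Consider the boundary of the rectangle with corners $(\pm1,\pm2)$. On it $I^*$ has magnitude $\alpha$ on the four vertical edges and $2a/3$ on the two horizontal edges. It runs counterclockwise in the upper half and clockwise in the lower half.

Add a clockwise current $\beta s$ around this rectangle. This changes neither $I_0$ nor the divergence. The loop has six edges and total resistance $10$ at $\delta=0$. Its cross term with $I^*$ in $R_0$ vanishes, because potential drops around a loop sum to zero. At $\delta=(0,s)$ each resistance is shifted by $2ns+s^2$. Using the reflection symmetry in $n$, we obtain

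$$R_{(0,s)}=C_0+s^2\Big[(10+6s^2)\beta^2-16\beta\Big(1-\frac a3\Big)+\sum_{p\ne0}(I_p^*)^2\Big].$$

Four of the edges in the last sum have original resistance $1$, and the others have resistance at least $3$. So

$$\sum_{p\ne0}(I^*_p)^2\le4\alpha^2+\tfrac13(C_0-2h-4\alpha^2)\le\tfrac83\alpha^2+0.98 .$$

Choose $\beta=\frac34(1-a/3)$ and use $10+6s^2\le32/3$. For $0.38\le a\le0.51$ this gives

$$C(0,s)\ge C_0+s^2\Big[\frac{10}3+\frac{4a}3-2a^2-0.98\Big]\ge C_0+2.5s^2. \tag{15}$$

The continuous function $(1-s^2)C(s,0)$ exceeds $4$ at $s=0$. By (14), at $s=1/3$ it is at most $\frac89(4.26+2.1/9)<4$. Let $s_0$ be the largest point of $(0,1/3)$ where it equals $4$.

By (14) and (15), $(1-s_0^2)C(0,s_0)>4$. For $s$ slightly larger than $s_0$ we therefore have
$$(1-s^2)C(s,0)<4<(1-s^2)C(0,s).$$
By (8), this is (13).

In both ranges of $G$, (13) holds on an open interval of $s$. That interval contains a multiple of $1/N$ for all large $N$. We have proved the following.

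**Theorem 2.** *For every $0<G<G_c$ the array (1) has a growing mode with real $\sigma>0$. Such a mode exists on $(\mathbb R/2\pi N\mathbb Z)^d$, $d=2,3$, for all sufficiently large $N$.*

The kinetic part of $SL$ is skew-adjoint and the remainder has norm at most $4G$, so $\sigma\le4G$. The instability of a shallow array is therefore slow, and need not appear in simulations of limited size and duration.

## VI. Finite arrays, multiple charges and knots

Stability in deep traps does not depend on the square geometry. We consider two settings, with $d=2$ or $3$:

- the whole space $\mathbb R^d$ with a confining harmonic potential $U$;
- a bounded convex polygon or polyhedron with $U=0$ and Neumann conditions.

In both, the energy space $\mathcal X$, with $\|w\|_{\mathcal X}^2=\int|\nabla w|^2+(U+1)|w|^2$, embeds compactly in $L^2$.

Let $f$ be a bounded eigenfunction of $-\Delta+U$, smooth up to the boundary. We call $f$ a *vortex field* if its zero set $Z$ is a countable union of points and, for $d=3$, smooth arcs. Such a set has connected complement and zero capacity [14]. The latter means that each compact part of $Z$ admits Lipschitz cutoffs $0\le\eta_k\le1$ which vanish near it, tend to $1$ almost everywhere, and satisfy $\|\nabla\eta_k\|_2\to0$.

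First consider $w\in\mathcal X$ with $\mathrm{Re}(\bar fw)=0$. Away from $Z$ we can write $w=i\varphi f$ with $\varphi$ real. We claim that

$$q(w)\ge\int_{f\ne0}|f|^2|\nabla\varphi|^2. \tag{16}$$

If $w$ is bounded and has compact support disjoint from $Z$, test the equation for $f$ against $\varphi^2f$ and take the real part. This gives equality in (16).

For general $w$, first replace it by $w\min(1,b/|w|)$ with $b$ large. Then cut it off at large distances, and finally multiply it by $\eta_k$. Each step preserves $\mathrm{Re}(\bar fw)=0$ and changes $w$ arbitrarily little in $\mathcal X$. Passing to the limit gives (16) with the integral restricted to any compact set disjoint from $Z$, and hence (16) itself.

Since the complement of $Z$ is connected, $q(w)\le0$ now forces $w\in\mathbb R\,if$.

Next suppose that there are $G_k\to\infty$ and $w_k$, orthogonal to $if$ in the real product of $\mathcal X$, with $\|w_k\|_2=1$ and $Q(w_k)\le0$ at $G=G_k$. Then

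$$\|w_k\|_{\mathcal X}^2+2G_k\int(\mathrm{Re}\,\bar fw_k)^2\le\mu+1 .$$

A subsequence converges weakly in $\mathcal X$ and strongly in $L^2$. Its limit is nonzero, is orthogonal to $if$, and satisfies $\mathrm{Re}(\bar fw)=0$ and $q(w)\le0$. We have just excluded this.

Thus for all large $G$ the form $Q$ is positive definite on the complement of $if$. By compactness it is coercive there. The proof of (12) now applies with $\mathcal X$ in place of $H^1(K)$, and the usual Lyapunov argument [15] gives the following.

**Theorem 3.** *For every vortex field $f$ there is $G_*$ such that, for $G>G_*$, the exact solution $fe^{-i\mu t}$ of (2) is a strict local minimizer of $F$ up to a constant phase. Moreover, $\min_\theta\|\Psi(t)-e^{i\theta}f\|_{\mathcal X}$ stays below a constant multiple of its initial value, provided that value is small enough.*

Pinning at density zeros is the mechanism of [9]. Theorem 3 establishes it for explicit solutions, with a nondegenerate second variation, and includes vortex lines in three dimensions. We give four applications.

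*Single vortices.* For $U=x^2+y^2$, the field $f=(x+iy)^\ell e^{-(x^2+y^2)/2}$ is a vortex field for every $\ell\ge1$. For $\ell=1$ this settles, in deep traps, the stability question deferred in [2]. Higher charges are stabilized as well, without rotation.

*Finite labyrinths.* In the same parabolic trap take
$$f=[H_n(x)+iH_n(y)]\,e^{-(x^2+y^2)/2},\qquad\mu=2n+2,$$
where $H_n$ is a Hermite polynomial. Its $n^2$ zeros have charges $\operatorname{sign}[H_n'(x)H_n'(y)]$, which alternate. This exact checkerboard with a Gaussian envelope is a counterpart of the approximate finite array of [2], and is stable for large $G$.

*Other infinite lattices.* Ref. [7] also considers $e^{i\vartheta/2}\sin x+e^{-i\vartheta/2}\sin y$, and the sum of three equal plane waves at $120^\circ$. The first field is even about the walls of the square cells and has isolated zeros when $\vartheta\notin\pi\mathbb Z$. The second has isolated zeros and is even about three families of lines, parallel to its unit wave vectors and spaced by $2\pi/\sqrt3$. These lines cut the plane into equilateral triangles. The argument above gives (12) on one cell. Summing over cells proves size-independent stability of both lattices for large $G$.

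*Knots and links.* Enciso, Hartley and Peralta-Salas proved that every finite link, up to a diffeomorphism of $\mathbb R^3$, is a union of components of the zero set of a complex eigenfunction of $-\Delta+|\mathbf r|^2$. They also proved that this property persists under $C^1$-small perturbations [16, Theorem 1.1].

The rest of that zero set can be made regular. The eigenspace with eigenvalue $2n+3$ contains the functions $r^nY_{nm}e^{-r^2/2}$, which have no common zero outside the origin. So the evaluation map $(f,\mathbf r)\mapsto f(\mathbf r)$ on this eigenspace is a submersion for $\mathbf r\ne0$. By the parametric Sard theorem, almost every $f$ in the eigenspace has $0$ as a regular value on $\mathbf r\neq0$, and is therefore a vortex field.

Choose such an $f$ close to the eigenfunction of [16] and apply Theorem 3. *Every finite link thus occurs among the vortex lines of an exact, nonlinearly stable, stationary solution of the three-dimensional GPE in a smooth trap.*

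Here the potential $|\mathbf r|^2-G|f|^2$ has to be engineered, and other vortex lines may be present. Stability refers to the energy norm, which does not by itself fix the topology of the perturbed zero set.

## VII. Conclusion

The matched square vortex labyrinth has a single stability boundary, defined by (9) and enclosed in (11). Its energetic and dynamical thresholds coincide, and the infinite array has no stable window at small depth. Since the mean density $\bar n$ satisfies $g\bar n=V_0$, nonlinear stability holds when $g\bar n>G_cE_R$. Equivalently, neighbouring vortices must be more than $\pi\sqrt{G_c}\approx5.8$ healing lengths $\hbar/\sqrt{2m_ag\bar n}$ apart.

These results concern the conservative mean-field equation (2), which omits photon scattering and the associated radiation torque. For the patterns of Section VI we have proved that a finite stabilizing depth exists, but have not determined its value.

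## References

1. Y. F. Chen and Y. P. Lan, Phys. Rev. A **64**, 063807 (2001).
2. A. Yu. Okulov, *3D-vortex labyrinths in the near field of solid-state microchip laser*, arXiv:nlin/0701042.
3. J. C. Bronski, L. D. Carr, B. Deconinck and J. N. Kutz, Phys. Rev. Lett. **86**, 1402 (2001).
4. B. Deconinck, B. A. Frigyik and J. N. Kutz, arXiv:cond-mat/0106231.
5. A. Hemmerich and C. Morais Smith, Phys. Rev. Lett. **99**, 113002 (2007).
6. R. M. Bradley, J. E. Bernard and L. D. Carr, arXiv:0711.1896.
7. M. Ölschläger, G. Wirth, C. Morais Smith and A. Hemmerich, *Kinetic Thomas-Fermi solutions of the Gross-Pitaevskii equation*, arXiv:1005.5488.
8. Y. Xu *et al.*, arXiv:1211.5848.
9. N. André, P. Bauman and D. Phillips, Ann. Inst. H. Poincaré C **20**, 705 (2003).
10. C. Ticknor, V. P. Ruban and P. G. Kevrekidis, arXiv:1903.02042.
11. P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks*, MAA (1984).
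12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Sec. XIII.15, Academic Press (1978).
13. C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8\***, 119 (1988); M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988).
14. D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Ch. 5, Springer (1996).
15. M. I. Weinstein, Comm. Pure Appl. Math. **39**, 51 (1986).
16. A. Enciso, D. Hartley and D. Peralta-Salas, *A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator*, arXiv:1503.05101.
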